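\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[An elementary isomorphically polyhedral $\mathcal L_\infty$-space]{An elementary isomorphically polyhedral $\mathcal L_\infty$-space that is not Lindenstrauss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We define, by one family of linear equations, an $\mathcal L_\infty$-subspace of a space $C(K)$, with $K$ countable, that is isomorphic to no Lindenstrauss space. This gives a short, self-contained proof of a theorem of Castillo and Papini.
\end{abstract}

\section{Polyhedral renormings and Lindenstrauss spaces}

All spaces in this note are real. A norm is \emph{polyhedral} when its unit ball meets each finite dimensional subspace in a polytope, and a Banach space that has an equivalent norm of this kind is \emph{isomorphically polyhedral}. Both properties pass to subspaces. Fonf asked whether an isomorphically polyhedral $\mathcal L_\infty$-space must be isomorphic to a Lindenstrauss space (see \cite[Section 4, Problem 5]{survey}). The work closest to this question is the following.

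\begin{enumerate}
\item Bourgain and Delbaen \cite{bd} constructed $\mathcal L_\infty$-spaces that contain no copy of $c_0$. These are not isomorphic to Lindenstrauss spaces, but they are not isomorphically polyhedral either.

\item Cabello S\'anchez, Castillo, Kalton and Yost \cite{ccky} obtained twisted sums of $C(\omega^\omega)$ and $c_0$ with strictly singular quotient map. These $\mathcal L_\infty$-spaces fail Pe\l czy\'nski's property $(V)$, which Lindenstrauss spaces have by a result of Johnson and Zippin \cite{jz}.

\item Gasparis \cite{gas} used a dual form of the Bourgain--Delbaen method, together with a Schreier-type family, to construct an $\mathcal L_\infty$-subspace of $C(\omega^\omega)$ that is not isomorphic to a complemented subspace of any $C(K)$.

\item Castillo and Papini \cite{cp} answered Fonf's question in the negative by showing that a twisted sum as in (2) can be made isomorphically polyhedral. Their proof combines the quantitative results of \cite{ccky}, the approximation theorem for polyhedral norms of \cite{dfh}, a $c_0$-sum, a pull-back, and property $(V)$.
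\end{enumerate}

Our aim is to prove the theorem of Castillo and Papini directly from the definitions. The space is given by equation (\ref{rel}) below. One estimate in $L_1$, which follows from the Cauchy--Schwarz inequality, shows that it has no Lindenstrauss renorming. None of the results listed above is used in the proof.

Several ideas do come from earlier work. That of adding the coordinates of one element of $c_0$ at many successive levels of a countable compact space was suggested by \cite{ccky}. The $\mathcal L_\infty$ property is checked by a very simple instance of the Bourgain--Delbaen extension scheme (see \cite{agm} for its general form). Steps along Schreier sets that add an old functional and then a free coordinate occur in \cite{gas}. The polyhedral renorming by weights is a standard device going back to Fonf (cf.\ \cite{fpst}).

\section{Preliminaries}

A \emph{Lindenstrauss space} is a Banach space whose dual is isometric to some $L_1(\mu)$. A Banach space is an \emph{$\mathcal L_{\infty,\lambda}$-space} if each of its finite dimensional subspaces lies in a finite dimensional subspace $G$ that is $\lambda$-isomorphic to $\ell_\infty^{\dim G}$. It is an \emph{$\mathcal L_\infty$-space} if this holds for some $\lambda$.

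Recall the usual way of checking this. Suppose that $X_1\subset X_2\subset\cdots$ are finite dimensional, have dense union in $X$, and are $\lambda$-isomorphic to the corresponding spaces $\ell_\infty^{\dim X_n}$. Then $X$ is an $\mathcal L_{\infty,\lambda'}$-space for all $\lambda'>\lambda$. Indeed, let $F\subset X$ have a finite basis $(f_i)$, with biorthogonal functionals $f_i^*\in X^*$, and take $g_i$ close to $f_i$ in a common $X_n$. The operator $U=I+\sum_i f_i^*\otimes(g_i-f_i)$ is then as close to the identity as we wish, and $F\subset U^{-1}(X_n)$.

The only property of $L_1(\mu)$ we need is a form of the classical fact that $\ell_1$-sequences are not uniformly integrable (cf.\ \cite{kp}).

\begin{lema}\label{gain}
Let $c>0$ and let $(\varphi_m)$ be a sequence in $L_1(\mu)$ such that $\|\sum_{m\in A}\varepsilon_m\varphi_m\|_1\geq c\,\#A$ for all finite sets $A\subset\N$ and all signs $\varepsilon_m$. Then for each $\psi\in L_1(\mu)$ there are infinitely many $m$ with
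$$\max_{\pm}\|\psi\pm\varphi_m\|_1>\|\psi\|_1+c/2.$$
\end{lema}

\begin{proof}
Write $\varphi_m=\alpha_m+\beta_m$, where $\alpha_m=\max\{-|\psi|,\min\{\varphi_m,|\psi|\}\}$. Then $|\alpha_m|\leq|\psi|$ and
$$|\psi|+|\beta_m|=\max\{|\psi|,|\varphi_m|\}=\tfrac12\big(|\psi+\varphi_m|+|\psi-\varphi_m|\big).$$
Integrating, we see that it suffices to have $\|\beta_m\|_1>c/2$ for infinitely many $m$. Otherwise, for every $n$ there is a set $A$ of $n$ indices with $\|\beta_m\|_1\leq c/2$. By the Cauchy--Schwarz inequality, the average of $|\sum_A\varepsilon_m\alpha_m|$ over all signs is pointwise at most $(\sum_A\alpha_m^2)^{1/2}\leq\sqrt n\,|\psi|$. Averaging the hypothesis over the signs therefore gives $cn\leq\sqrt n\,\|\psi\|_1+cn/2$, which fails for large $n$.
\end{proof}

Let $(e_m)_{m\geq1}$ be the unit sequences. For a finitely supported sequence $s$, let $|s|$ be the number of its nonzero coordinates and $\ell(s)$ the position of the last one, with $\ell(0)=0$. Let $\pi_n$ be the truncation that replaces all coordinates after the $n$-th by $0$. We work on the set of signed Schreier sequences
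$$K=\{0\}\cup\big\{s\in\{-1,0,1\}^{\N}:\ s\neq 0,\ \#\operatorname{supp}s\leq\min\operatorname{supp}s\big\},$$
with the product topology. A sequence $s\in\{-1,0,1\}^{\N}$ belongs to $K$ if and only if all its truncations do, so $K$ is closed. Thus $K$ is a countable compact metrizable space. The sets $K_n=\pi_n(K)=\{s\in K:\ell(s)\leq n\}$ are finite.

\section{A subspace of $C(K)$ with no Lindenstrauss renorming}

\begin{teor}[Castillo and Papini \cite{cp}]\label{main}
Some separable, isomorphically polyhedral Lindenstrauss space has a closed subspace $X$ that is an isomorphically polyhedral $\mathcal L_\infty$-space and is not isomorphic to any Lindenstrauss space.
\end{teor}

\begin{proof}
Let $X$ be the closed subspace of $C(K)$ formed by the functions $f$ such that
\begin{equation}\label{rel}
f(s\pm e_m)=f(s)\pm f(e_m)
\end{equation}
whenever $|s|$ is even, $m>\ell(s)$ and $s\pm e_m\in K$. For $s=0$ these equations say that $f(0)=0$ and $f(-e_m)=-f(e_m)$.

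\medskip
\noindent\emph{Step 1. $C(K)$ is a separable, isomorphically polyhedral Lindenstrauss space.}
Since $K$ is countable, $C(K)$ is separable and $C(K)^*=\ell_1(K)$. Consider the equivalent norm
$$\|f\|_w=\sup_{s\in K}\,(1+2^{-\ell(s)})\,|f(s)|.$$
As $|f|$ attains its maximum, $\|f\|_w>\|f\|_\infty$ for $f\neq0$. If $E\subset C(K)$ is finite dimensional, compactness of its unit sphere gives $n$ such that $\|f\|_w\geq(1+2^{-n})\|f\|_\infty$ on $E$. The points outside $K_n$ contribute at most $(1+2^{-n-1})\|f\|_\infty$ to the supremum, so on $E$ it is a maximum over the finite set $K_n$. Hence the unit ball of $(E,\|\cdot\|_w)$ is a polytope. It follows that $X$ too is separable and isomorphically polyhedral.

\medskip
\noindent\emph{Step 2. $X$ is an $\mathcal L_\infty$-space.}
Suppose that $g:K_n\to\R$ satisfies the equations (\ref{rel}) with $m\leq n$. Then $g\circ\pi_n$ is continuous on $K$ and satisfies those same equations. It also satisfies the ones with $m>n$, because then $\pi_n(s\pm e_m)=\pi_ns$ and $g(\pi_ne_m)=g(0)=0$. So the functions $g\circ\pi_n$ form a subspace $X_n$ of $X$, namely $X_n=\{f\in X:f=f\circ\pi_n\}$. These subspaces increase with $n$. Their union is dense, since for $f\in X$ we have $f\circ\pi_n\in X_n$, and $f\circ\pi_n\to f$ uniformly by uniform continuity.

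Put
$$D_n=\{e_1,\dots,e_n\}\cup\{s\in K_n:\ s\neq0,\ |s|\text{ even}\}.$$
Each point of $K_n$ with support of odd size can be written in exactly one way as $s\pm e_m$ with $|s|$ even and $m>\ell(s)$. So the equations (\ref{rel}) with $m\leq n$ leave the values of $g$ on $D_n$ free, impose $g(0)=0$, and express every other value as a signed sum of at most two values on $D_n$. Therefore restriction to $D_n$ maps $X_n$ bijectively onto $\ell_\infty(D_n)$, and
\begin{equation}\label{free}
\max_{D_n}|f|\leq\|f\|_\infty\leq2\max_{D_n}|f|\qquad(f\in X_n).
\end{equation}
Thus $X$ is an $\mathcal L_{\infty,\lambda}$-space for every $\lambda>2$.

\medskip
\noindent\emph{Step 3. $X$ is not isomorphic to a Lindenstrauss space.}
Assume that $X$ has an equivalent norm whose dual is $(L_1(\mu),\|\cdot\|_1)$, and let $\delta_s\in X^*=L_1(\mu)$ be evaluation at $s\in K$. There is a constant $C$ with $\|\delta_s\|_1\leq C$ for all $s$. By (\ref{free}), any finitely many signs can be prescribed as the values $f(e_m)$ of some $f\in X$ with $\|f\|_\infty\leq2$. Hence the sequence $(\delta_{e_m})$ satisfies the hypothesis of Lemma \ref{gain} for some $c>0$.

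Fix $N\in\N$. Note that $K$ contains every element of $\{-1,0,1\}^{\N}$ that has at most $2N$ nonzero coordinates, all of them in $[2N,\infty)$. We choose $s_0=0,s_1,\dots,s_N\in K$, supported in $[2N,\infty)$, so that $|s_k|=2k$ and
$$\|\delta_{s_{k+1}}\|_1>\|\delta_{s_k}\|_1+c/2\qquad(0\leq k<N).$$
Given $s_k$ with $k<N$, Lemma \ref{gain} provides $m>\max\{2N,\ell(s_k)\}$ and a sign for which the point $t=s_k\pm e_m$ satisfies
$$\|\delta_t\|_1=\|\delta_{s_k}\pm\delta_{e_m}\|_1>\|\delta_{s_k}\|_1+c/2,$$
where the equality is (\ref{rel}). The points $t+e_p$, $p>m$, lie in $K$ and converge to $t$, so $\delta_{t+e_p}\to\delta_t$ in the weak* topology. A dual norm is weak* lower semicontinuous, and thus $\|\delta_{t+e_p}\|_1>\|\delta_{s_k}\|_1+c/2$ for some $p>m$. Set $s_{k+1}=t+e_p$.

We obtain $C\geq\|\delta_{s_N}\|_1>Nc/2$. Since $N$ is arbitrary, this is a contradiction.
\end{proof}

The dual of $X$ is a quotient of $\ell_1(K)$ and so is separable. By the theorem of Lewis and Stegall \cite{ls} that an infinite dimensional $\mathcal L_\infty$-space with separable dual has dual isomorphic to $\ell_1$, we get $X^*\simeq\ell_1$. On the other hand, Step 3 only needs the renormed dual to be isometric to a \emph{subspace} of $L_1(\mu)$. Consequently $X$ is not even isomorphic to a quotient of a Lindenstrauss space.

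\section{A variation with $\mathcal L_\infty$ constant close to $1$}

Lindenstrauss spaces are the spaces that are $\mathcal L_{\infty,\lambda}$ for all $\lambda>1$. A change of coefficient in (\ref{rel}) shows that no single value $\lambda>1$ gives a positive answer to Fonf's question.

\begin{prop}
For each $\lambda>1$, the space in Theorem \ref{main} can be chosen to be an $\mathcal L_{\infty,\lambda}$-subspace of $C(K)$.
\end{prop}

\begin{proof}
Fix $0<\theta<\min\{1,\lambda-1\}$. Keep the equations (\ref{rel}) with $s=0$, and replace those with $s\neq0$ by
$$f(s\pm e_m)=f(s)\pm\theta f(e_m).$$
Step 1 is unaffected. Step 2 goes through with $1+\theta$ in place of $2$ in (\ref{free}), so the new space is $\mathcal L_{\infty,\lambda}$. In Step 3, start from $s_1=e_{2N}+e_{2N+1}$ and apply Lemma \ref{gain} to the sequence $(\theta\delta_{e_m})$. Each of the remaining $N-1$ steps increases the norm by more than $\theta c/2$. Hence $C\geq(N-1)\theta c/2$ for all $N$, which is impossible.
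\end{proof}

\begin{thebibliography}{99}

\bibitem{agm} S. A. Argyros, I. Gasparis and P. Motakis, \emph{On the structure of separable $\mathcal L_\infty$-spaces}, arXiv:1504.08223.

\bibitem{bd} J. Bourgain and F. Delbaen, \emph{A class of special $\mathcal L_\infty$ spaces}, Acta Math. 145 (1980), 155--176.

\bibitem{ccky} F. Cabello S\'anchez, J. M. F. Castillo, N. J. Kalton and D. T. Yost, \emph{Twisted sums with $C(K)$ spaces}, Trans. Amer. Math. Soc. 355 (2003), 4523--4541.

\bibitem{survey} J. M. F. Castillo and P. L. Papini, \emph{Hepheastus account on Trojanski's polyhedral war}, Extracta Math. 29 (2014), 35--51.

\bibitem{cp} J. M. F. Castillo and P. L. Papini, \emph{On isomorphically polyhedral $\mathcal L_\infty$-spaces}, arXiv:1601.02035.

\bibitem{dfh} R. Deville, V. P. Fonf and P. H\'ajek, \emph{Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces}, Israel J. Math. 105 (1998), 139--154.

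\bibitem{fpst} V. P. Fonf, A. J. Pallares, R. J. Smith and S. Troyanski, \emph{Polyhedral norms on non-separable Banach spaces}, J. Funct. Anal. 255 (2008), 449--470.

\bibitem{gas} I. Gasparis, \emph{A new isomorphic $\ell_1$ predual not isomorphic to a complemented subspace of a $C(K)$ space}, arXiv:1205.4317.

\bibitem{jz} W. B. Johnson and M. Zippin, \emph{Separable $L_1$ preduals are quotients of $C(\Delta)$}, Israel J. Math. 16 (1973), 198--202.

\bibitem{kp} M. I. Kadec and A. Pe\l czy\'nski, \emph{Bases, lacunary sequences and complemented subspaces in the spaces $L_p$}, Studia Math. 21 (1962), 161--176.

\bibitem{ls} D. R. Lewis and C. Stegall, \emph{Banach spaces whose duals are isomorphic to $\ell_1(\Gamma)$}, J. Funct. Anal. 12 (1973), 177--187.

\end{thebibliography}

\end{document}
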